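\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title{A universal model for the critical set of semilinear elliptic operators in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(u)=-\Delta u+f(u)$ act on functions vanishing on the boundary of a smooth bounded domain in $\RR^n$, $n\ge3$, and suppose that $f'$ is onto. Away from the points where Arnold's transversality condition fails, generically a set of infinite codimension, a homeomorphism takes the critical set of $F$ to a determinantal variety independent of the domain, of $n$ and of $f$. The regular points of Morse index $k\ge1$ form a classifying space $BO(k-1)$. For $n\ge5$ we find exactly which nonlinearities have this normal form. The proof imitates families of nonlocal operators by potentials concentrated near curves, and converts stratified homotopy equivalences of Hilbert manifolds into homeomorphisms.
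\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge3$, be a bounded connected open set with smooth boundary, and let $\lambda_\Omega$ be its first Dirichlet eigenvalue. Given a smooth $f:\RR\to\RR$ and an integer $\ell>n/2$, set
\[ F:X=H^\ell(\Omega)\cap H^1_0(\Omega)\to H^{\ell-2}(\Omega),\qquad F(u)=-\Delta u+f(u). \]
The derivative at $u$ is the Schr\"odinger operator $H_u=-\Delta+f'(u)$. A symmetric operator has \emph{type} $(k,m)$ if it has $k$ negative eigenvalues, counted with multiplicity, and a kernel of dimension $m$. The type of $u$ is that of $H_u$, and the critical set $C$ of $F$ consists of the points with $m>0$.

Call $u$ \emph{transversal} if, for a basis $v_1,\dots,v_m$ of $\ker H_u$, the functions $f''(u)v_iv_j$, $i\le j$, are linearly independent. This is Arnold's condition \cite{Ar}. The other points form a closed set $B\subset C$. If $f''$ vanishes on no interval, $B$ has infinite codimension and its nonzero points have $m\ge4$ (Proposition \ref{prop:B}). Let $\Sigma_{k,m}$ be the set of transversal points of type $(k,m)$.

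Our model lives in the separable infinite dimensional real Hilbert space $\HH$. Let $\mathcal S$ be the affine Hilbert space of symmetric operators $S$ on $\HH$ such that $S-I$ is Hilbert-Schmidt, and put
\[ Y=\{(t,S)\in\RR\times\mathcal S\;|\;t<0\ \text{ or }\ S>0\}. \]
The type of $(t,S)$ is that of $t\oplus S$. The open set $Y$ is stratified by the sets $Y_{k,m}$ of points of type $(k,m)$.

Write $\beta=\sup f'$. We call $f$ \emph{ample} if $\inf f'=-\infty$ and
\begin{equation}\label{eq:beta}
\beta=+\infty,\qquad\text{or}\qquad n\ge5\ \text{ and }\ \beta>-\lambda_\Omega .
\end{equation}
Nonconstant polynomials of even degree are ample. For $n\ge5$, so are $-u^3$ and $-e^u$.

\begin{theo}\label{theo:main}
If $f$ is ample, there is a type preserving homeomorphism $X\setminus B\to Y$. In particular it takes $C\setminus B$ to the set where $t\oplus S$ is singular. The components of $X\setminus C$ are the sets $\Sigma_{k,0}$, $k\ge0$. The sets $\Sigma_{0,0}$ and $\Sigma_{0,1}$ are contractible, and for $k\ge1$, $m\ge0$, the set $\Sigma_{k,m}$ is a submanifold of codimension $m(m+1)/2$ with the homotopy type of $BO(k-1)\times BO(m)$.
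\end{theo}

Thus the regular points of index $2$ form an $\RR P^\infty$, whatever the topology of $\Omega$. For $n\ge5$ ampleness is also necessary: if $f'$ is bounded below the index is bounded, and if $\beta\le-\lambda_\Omega$ the type $(0,0)$ is missing. The planar version of the theorem is false for every $f$. Indeed, smooth functions are dense in $\Sigma_{1,m}$, and on a given planar domain the multiplicity of the second eigenvalue is bounded (\cite{Ch}, \cite{Na}). We do not settle the case $n=3,4$ with $f'$ bounded above, nor whether $B$ may be put back in the homeomorphism.

The proof uses two auxiliary theorems, established in Sections \ref{sec:rank} and \ref{sec:strat}. The first says that a potential can imitate a nonlocal perturbation. We write $\la\cdot,\cdot\ra$ for the $L^2$ product and $\psi\otimes\psi$ for the operator $v\mapsto\la\psi,v\ra\psi$. All differential operators carry Dirichlet conditions.

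\begin{theo}\label{theo:wire}
Let $A=-\Delta+M$ with a constant $M>-\lambda_\Omega$, and $G=A^{-1}$. Let $\psi\in C(\bar\Omega)$ be nonnegative and $\tau_0,\delta>0$. There are a continuous $\chi:\bar\Omega\to[0,1]$, equal to $1$ outside a set of measure less than $\delta$, and a continuous path $P_\tau\in C(\bar\Omega)$, $0\le\tau\le\tau_0$, such that $P_0=0$, $A+P_\tau>0$ and
\[ \|\chi(A+P_\tau)^{-1}\chi-G-\tau\,G\psi\otimes G\psi\|_{L^2\to L^2}<\delta. \]
If $n\ge5$ one may take $P_\tau\le0$.
\end{theo}

The second is purely topological.

\begin{theo}\label{theo:top}
Let $N$ be an open subset of a separable Hilbert space and $\Phi:N\to Y$ a smooth map transversal to all strata. If each restriction $\Phi^{-1}(Y_{k,m})\to Y_{k,m}$ is a weak homotopy equivalence, then some homeomorphism $N\to Y$ takes each $\Phi^{-1}(Y_{k,m})$ to $Y_{k,m}$.
\end{theo}

Here is how they are combined. The ground state of $H_u$ is simple and positive, so it carries no topology. For type $(k,m)$ with $k\ge1$, a \emph{frame} consists of an orthonormal basis of the span of the remaining $k-1$ negative eigenfunctions and an orthonormal basis of the kernel. Frames form a principal $O(k-1)\times O(m)$ bundle. For $k=0$ we use the empty frame. Theorem \ref{theo:main} follows from Theorem \ref{theo:top} and the next statement, proved in Section \ref{sec:disks}.

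\begin{prop}\label{prop:frames}
If $f$ is ample and $Y_{k,m}\ne\emptyset$, the total space of the frame bundle over $\Sigma_{k,m}$ is nonempty and weakly contractible.
\end{prop}

To fill a sphere of frames, we first allow the subtraction of integral operators with nonnegative kernel. Once a large multiple of the ground state projection has been subtracted, positivity no longer restricts the other eigenfunctions, and the sphere is easily filled. Theorem \ref{theo:wire} then removes the integral terms one by one. Finally, rapid oscillations turn the resulting potentials into functions $f'(u)$. The same argument gives a fact of linear spectral theory.

\begin{coro}\label{coro:gap}
For $k\ge1$, the space of $V\in C(\bar\Omega)$ such that the eigenvalues of $-\Delta+V$ satisfy $\lambda_k<\lambda_{k+1}$ has the homotopy type of $BO(k-1)$. For $n\ge5$, the same holds for positive densities $\rho\in C(\bar\Omega)$ and the problem $-\Delta v=\lambda\rho v$.
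\end{coro}

The global study of $F$ began with Ambrosetti and Prodi \cite{AP} and Berger and Podolak \cite{BP}. In their setting only the first eigenvalue can vanish, and $C$ is a hyperplane up to a change of variables. Burghelea, Saldanha and Tomei \cite{BST1} allowed all eigenvalues to vanish when $n=1$. They showed that $C$ is generically a union of parallel hyperplanes up to diffeomorphism, and observed that their use of Sturm oscillation obstructs an extension to several variables. For periodic conditions and surjective $f'$ they obtained a plane and a sequence of cones in $\RR^3$, multiplied by $\HH$ \cite{BST2}. Theorem \ref{theo:main} is the counterpart of these normal forms for partial differential operators, where every nullity occurs.

Colin de Verdi\`ere produced eigenvalues of arbitrary multiplicity in dimension at least three, using transversality to turn approximate multiplicities into exact ones (\cite{CdV1}, \cite{CdV2}). In our language such results assert that strata are nonempty, and Lemma \ref{lemma:correct} is his device with parameters. The topology of multiple eigenvalues of matrices is studied in \cite{Ag}. Greilhuber and Kepplinger \cite{GK} proved that, for metrics in a conformal class, transversality fails only in infinite codimension and in multiplicity at least four. Proposition \ref{prop:B} is the analogue for $F$.

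That thin conducting fibers create nonlocal terms is known from homogenization; see Camar-Eddine and Seppecher \cite{CS}. The logarithm in Lemma \ref{lemma:gap} is that of Bourgain, Brezis and Mironescu \cite{BBM}. Oscillations were used to contract level sets in \cite{MST}. Section \ref{sec:strat} borrows an infinite product trick, in the spirit of Toru\'nczyk's factor theorem \cite{To}, and the coordinate rotations of Anderson and Schori \cite{AS}.

\section{Rank one perturbations}\label{sec:rank}

This section proves Theorem \ref{theo:wire}. Rescaling $\tau$, we may assume $\int\psi=1$. The kernel $G(x,y)$ is positive and at most $C|x-y|^{2-n}$. On compact subsets of $\Omega$ it is at least $c|x-y|^{2-n}$. Also, $G$ maps $L^2$ boundedly into $L^p$ for some $p>2$. Hence $\chi G\chi\to G$ in norm when $0\le\chi\le1$ and the measure of $\{\chi\ne1\}$ tends to $0$.

\begin{lemma}\label{lemma:curve}
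There are a Lipschitz path $\gamma:[0,1]\to\Omega$ and a continuous $\chi:\bar\Omega\to[0,1]$, vanishing near the image $\Gamma$ of $\gamma$, such that the measure of $\{\chi\ne1\}$ and $\|\chi G\mu_0-G\psi\|_{L^2}$ are arbitrarily small. Here $\mu_0=\gamma_*(dt)$.
\end{lemma}

\begin{proof}
The map $y\mapsto G(\cdot,y)\in L^1$ is bounded and continuous, so $G\psi$ is an $L^1$ limit of convex combinations of functions $G(\cdot,y_i)$. Let $\gamma$ visit the points $y_i$, resting at each for almost the corresponding fraction of time. Given $\eta>0$, we so obtain $\|G\mu_0-G\psi\|_{L^1}<\eta^2$. The compact set $\Gamma\cup\{|G\mu_0-G\psi|\ge\eta\}$ has measure less than $\eta$. Let $\chi$ vanish near it and equal $1$ outside a set of measure less than $\eta$. Since $G\psi$ is bounded, $\|\chi G\mu_0-G\psi\|_{L^2}=O(\eta^{1/2})$.
\end{proof}

Fix $\gamma$ and $\chi$. Let $\varrho$ be a smooth probability density, positive exactly on the open unit ball, and let $\mu$ be the convolution of $\mu_0$ with $\eps^{-n}\varrho(\cdot/\eps)$. Then $\mu$ is positive exactly on the $\eps$-neighborhood $T$ of $\Gamma$, which is connected. As $\eps\to0$, $\chi G\mu\to\chi G\mu_0$ uniformly. On $L^2(\mu)$ define the bounded symmetric operator $\mathcal Lw=wG\mu-G(w\mu)$. It annihilates constants, and
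\[ \la\mathcal Lw,w\ra_\mu=\frac12\iint G(x,x')\,(w(x)-w(x'))^2\mu(x)\mu(x')\,dx\,dx'. \]

\begin{lemma}\label{lemma:gap}
If $n\ge5$, $\eps$ is small and $\int w\mu=0$, then $\la\mathcal Lw,w\ra_\mu\ge c\log(1/\eps)\int w^2\mu$, with $c>0$ independent of $\eps$.
\end{lemma}

\begin{proof}
Take independent random variables $t,t'$, uniform in $[0,1]$, and $y,y'$, with density $\varrho$. Then $x=\gamma(t)+\eps y$ and $x'=\gamma(t')+\eps y'$ have density $\mu$. The mean of $\Theta=(w(x)-w(x'))^2$ is $\mathbf E\Theta=2\int w^2\mu$.

Divide $[0,1]$ into $N\ge2$ equal intervals $I_i$, and let $e_{ij}$ be the mean of $\Theta$ conditioned on $t\in I_i$, $t'\in I_j$. The numbers $\sqrt{e_{ij}}$ satisfy the triangle inequality, so $e_{ij}\le2N\sum_le_{l,l+1}$ for all $i,j$. Therefore
\[ \mathbf E\Theta\le2N^3\,\mathbf E\big(\Theta\,\mathbf 1_{|t-t'|\le2/N}\big). \]
Summing over the powers of two $N\le1/\eps$ gives
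\[ \log(1/\eps)\,\mathbf E\Theta\le C\,\mathbf E\big(\Theta\,(|t-t'|+\eps)^{-3}\big). \]
Since $|x-x'|\le C(|t-t'|+\eps)$ and $n-2\ge3$, we have $(|t-t'|+\eps)^{-3}\le CG(x,x')$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:wire}.}
Below, $g$ ranges over the functions $\chi g'$ with $\|g'\|_{L^2}\le1$. They vanish in a fixed neighborhood of $\Gamma$, so $|Gg|\le C$ on $T$, uniformly in $g$ and in small $\eps$. By Lemma \ref{lemma:curve}, it suffices to make $\la(A+P_\tau)^{-1}g,g\ra$ arbitrarily close, uniformly in $g$ and $\tau$, to
\[ \kappa_\tau(g)=\la Gg,g\ra+\tau\la g,G\mu\ra^2. \]

Set $h=1+\tau G\mu$ and $b=\tau\mu/h$. Suppose $\tau>0$ and $(A-b)v=g$, and put $w=\tau v/h$. Then $v=Gg+G(w\mu)$, whence $(\tau^{-1}+\mathcal L)w=Gg$ on $T$. Taking $g=0$ shows that $A-b$ is injective. By continuity from $\tau=0$, it is positive. Moreover
\[ \la(A-b)^{-1}g,g\ra=\la Gg,g\ra+\la(\tau^{-1}+\mathcal L)^{-1}Gg,Gg\ra_\mu . \]
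The constant component of $Gg$ in $L^2(\mu)$ contributes $\tau\la g,G\mu\ra^2$ to the last term. If $n\ge5$, the orthogonal component contributes $O(1/\log(1/\eps))$ by Lemma \ref{lemma:gap}. So $P_\tau=-b$ works.

For $n=3,4$, consider, for $L\ge0$, the positive form on $H^1_0$
\[ q_{\tau,L}(v)=\la(A-b)v,v\ra+L\int\mu\,h^2\,|\nabla(v/h)|^2 . \]
Integrating the cross term by parts gives $q_{\tau,L}(v)=\int a^2|\nabla v|^2+(M+p)v^2$, where $a^2=1+L\mu$ and $p$ is smooth and supported in $\bar T$. Hence $q_{\tau,L}(v/a)=\la(A+P)v,v\ra$ with
\[ P=P_{\tau,L}=\frac{\Delta a}a+\frac{M+p}{a^2}-M,\qquad P_{0,0}=0. \]
Since $ag=g$,
\begin{equation}\label{eq:max}
\la(A+P_{\tau,L})^{-1}g,g\ra=\max_v\big(2\la g,v\ra-q_{\tau,L}(v)\big).
\end{equation}
As $L\to\infty$, this decreases to the maximum $m_\tau(g)$ over those $v$ for which $v/h$ is constant on $T$. Indeed, the maximizers are bounded in $H^1_0$ and their weak limits have this property. The convergence is uniform in $g$ by Dini's theorem, because these functions of $g$ are weakly continuous on a weakly compact set.

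The competitors for $m_\tau(g)$ are $v=v_0+c\tau G\mu$, with $c\in\RR$ and $v_0=c$ on $T$. For them
\[ q_{\tau,L}(v)=\la Av_0,v_0\ra+2c^2\tau+c^2\tau^2\la G\mu,\mu\ra-c^2\tau\!\int h\mu=\la Av_0,v_0\ra+c^2\tau, \]
and so
\[ 2\la g,v\ra-q_{\tau,L}(v)=\kappa_\tau(g)-\la A(v_0-Gg),v_0-Gg\ra-\tau\big(c-\la g,G\mu\ra\big)^2. \]
Thus $m_\tau\le\kappa_\tau$. A set of finite length in $\RR^n$, $n\ge3$, has capacity zero \cite{EG}. So the functions vanishing near $\Gamma$ are dense in $H^1_0$, and there are functions of arbitrarily small norm equal to $1$ near $\Gamma$. The functions $Gg$ form a compact subset of $H^1_0$, and $\la g,G\mu\ra$ is bounded. We may therefore take $c=\la g,G\mu\ra$ and $v_0-Gg\to0$ in $H^1_0$. Hence $m_\tau-\kappa_\tau\to0$ as $\eps\to0$, uniformly in $g$ and $\tau$.

Given $\eta>0$, fix $\eps$ so that $m_\tau>\kappa_\tau-\eta$. Then \eqref{eq:max} exceeds $\kappa_\tau-\eta$ for all $L$. The condition that $\sup_g$ of the difference between \eqref{eq:max} and $\kappa_\tau$ be less than $\eta$ is open in $(\tau,L)$. For each $\tau$ it holds on a half line of values of $L$, and it holds at $(0,0)$. A partition of unity gives a continuous $L(\tau)$ satisfying it, with $L(0)=0$. Take $P_\tau=P_{\tau,L(\tau)}$. \qed

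\section{Stratified changes of variable}\label{sec:strat}

We now prove Theorem \ref{theo:top}. The type of $x\in N$ is that of $\Phi(x)$. Three classical facts will be used.
\begin{itemize}
\item Metrizable Banach manifolds are ANRs and have the homotopy type of CW complexes. If weakly contractible, they are absolute extensors for metric spaces \cite{Pa}.
\item $GL(\HH)$ is contractible, so bundles with fiber $\HH$ over metric spaces are trivial \cite{Ku}.
\item All separable infinite dimensional Fr\'echet spaces are homeomorphic to $\EE=(-1,1)^{\mathbb N}$ (Anderson and Kadec, see \cite{BePe}).
\end{itemize}

Near a point of $Y_{k,m}$, write $t\oplus S$ in blocks relative to the kernel at that point. The Schur complement of the invertible block is a submersion to the symmetric $m\times m$ matrices. Adding $(k,0)$ to its type gives the type of $(t,S)$. So the strata are locally finite submanifolds, and the frontier of a stratum consists of points of larger nullity. The tangent space to a stratum consists of the quadratic forms vanishing on the kernel.

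Let $\mathcal G$ be the product of $\RR_+$ and the identity component of the group of invertible Hilbert-Schmidt perturbations of $I$. It acts on $Y$ by $(c,g)(t,S)=(ct,gSg^*)$. The orbits are the strata. Indeed, $S$ is congruent to $I-2\pi_--\pi_0$, where $\pi_-$ and $\pi_0$ are its negative and null spectral projections, and these may be moved by finite dimensional rotations. The orbit maps are submersions onto the strata, since $aS+Sa^*$ takes every value $S'$ with $\pi_0S'\pi_0=0$.

Let $\mathcal P$ be the Hilbert Lie group of $H^1$ paths in $\mathcal G$ starting at the identity. It is diffeomorphic to $\HH$ by $g\mapsto g^{-1}g'$, and acts on $Y$ through endpoints. Its orbit maps have local sections, so they are locally trivial bundles over the strata. Define
\[ \Psi:Z=\mathcal P\times N\to Y,\qquad\Psi(g,x)=g\,\Phi(x). \]
We regard $Z$ as an open subset of $\HH$. By transversality, $\Psi$ is a submersion. By equivariance, it is a locally trivial bundle over each stratum. Its fiber over $y\in Y_{k,m}$ is the pullback of the bundle $\mathcal P\to Y_{k,m}$, $g\mapsto g^{-1}y$, under the weak equivalence $\Phi$. So the fibers are weakly contractible infinite dimensional Hilbert manifolds.

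Lifting the segment from $\Psi(z)$ to $y$ orthogonally to the fibers defines a smooth map $\mathrm r(z,y)$ near the graph of $\Psi$, with $\Psi(\mathrm r(z,y))=y$ and $\mathrm r(z,\Psi(z))=z$.

\begin{lemma}\label{lemma:lift}
Let $D_0$ be closed in a separable metric space $D$, and let $y:D\to Y$ be continuous. Every lift of $y|_{D_0}$ to $Z$ extends to a lift of $y$.
\end{lemma}

\begin{proof}
A lift on a closed set extends to a neighborhood: extend it as a map into $Z$ and apply $\mathrm r$. Over a single stratum, a lift on a closed set extends globally, because $\Psi$ is there a bundle of absolute extensors.

Suppose that $y(D)$ meets finitely many strata, and list them by decreasing nullity. The union $D_i$ of $D_0$ and the preimages of the first $i$ strata is closed. Extend a lift from $D_{i-1}$ to a closed neighborhood $U$, and then from $U\cap y^{-1}(Y_i)$ to $y^{-1}(Y_i)$, where $Y_i$ is the $i$-th stratum. This gives a continuous lift on $D_i$.

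In general, take a countable locally finite cover of $Y$ by closed sets meeting finitely many strata, and extend successively over their preimages.
\end{proof}

\begin{lemma}\label{lemma:stable}
There is a type preserving homeomorphism $N\times\EE\to Y\times\EE$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:lift} gives a section $\sigma$ of $\Psi$ and a continuous family of paths $\gamma_z$ joining $\sigma\Psi(z)$ to $z$ inside the fiber. Make them stationary near the endpoints, mollify in time with a small width depending continuously on $z$, and apply $\mathrm r(\cdot,\Psi(z))$. Then $z\mapsto\gamma_z$ is continuous into $C^1$ paths.

Choose a trivialization $\theta(z):\HH\to\ker D\Psi(z)$, which we may take smooth. Scale it so that $\|\theta(z)\|\le\min(1,\operatorname{dist}(z,\HH\setminus Z))$. For $a\in\mathcal C=C([0,1],\HH)$, the equation $z'=\theta(z)a(t)$ then has a flow defined on all of $[0,1]\times Z$. This flow preserves the fibers. It and its inverse depend continuously on $a$, together with their first derivatives.

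Let $\Pi$ be the space of $C^1$ paths which stay in one fiber and start in $\sigma(Y)$, and let $\Lambda\subset\Pi$ be the subspace of loops. Taking a path to its base point and to $a=\theta(\gamma)^{-1}\gamma'$ identifies $\Pi$ with $Y\times\mathcal C$. Let $\varphi^z_t$ be the flow of the function $a$ associated with $\gamma_z$. The map
\[ Z\times_Y\Lambda\to\Pi,\qquad(z,\gamma)\mapsto\big(t\mapsto\varphi^z_t(\gamma(t))\big), \]
is a homeomorphism over $Y$: one recovers $z$ as the endpoint and then inverts the flow. Taking countable powers fibered over $Y$,
\[ Y\times\mathcal C^{\mathbb N}\cong\Pi^{\mathbb N}\cong Z^{\mathbb N}\times_Y\Lambda^{\mathbb N}\cong Z\times_Y\Pi^{\mathbb N}\cong N\times\mathcal P\times\mathcal C^{\mathbb N}. \]
These maps preserve types, and $\mathcal C^{\mathbb N}\cong\mathcal P\times\mathcal C^{\mathbb N}\cong\EE$.
\end{proof}

\begin{lemma}\label{lemma:absorb}
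There is a type preserving homeomorphism $N\times\EE\to N$.
\end{lemma}

\begin{proof}
By transversality and the Schur complement, each point of $N$ has an open neighborhood homeomorphic to $\EE$ in which the type depends on finitely many coordinates. Call it a \emph{chart}. Give $N$ a complete metric and $\EE$ the metric $\sum2^{-i}|x_i-x'_i|$.

We first build an isotopy of homeomorphisms $T_r:\EE\times\EE\to\EE$, $0<r<1$. Identify $(-1,1)$ with $\RR$. For $r=2^{-l}$, $l\ge2$, set
\[ T_r(x,y)=(x_1,\dots,x_l,\pm y_1,x_{l+1},\pm y_2,x_{l+2},\dots), \]
with sign $(-1)^l$. Pass from $2^{-l}$ to $2^{-l-1}$ by quarter turns in the planes of the pairs $(\pm y_i,x_{l+i})$. For $r\ge3/4$ put $T_r(x,y)=T_{1-r}(y,-x)$, and fill in $[1/4,3/4]$ by a quarter turn of $(x,y)$. For $r\le1/4$,
\begin{equation}\label{eq:T}
T_r(x,y)_i=x_i\quad\text{whenever }2^ir<1.
\end{equation}

For an open $O\subset N$, let $N[O]=(N\setminus O)\sqcup(O\times\EE)$, with projection $p$ to $N$. Its topology is generated by the open subsets of $O\times\EE$ and the preimages of open subsets of $N$. We need two facts.

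\smallskip
(a) \emph{$N[O]\times_NN[O']$ is homeomorphic to $N[O\cup O']$ over $N$.}
Take continuous functions $\delta,\delta'\ge0$, positive exactly on $O$ and $O'$. Apply $T_r$, $r=\delta'/(\delta+\delta')$, to the fibers over $O\cap O'$, and the identity elsewhere. Continuity in both directions follows from \eqref{eq:T} and its counterpart near $r=1$.

\smallskip
(b) \emph{If $O$ lies in a chart and $\eps:N\to(0,\infty)$ is continuous, there is a type preserving homeomorphism $\kappa:N[O]\to N$, equal to the identity on $N\setminus O$, with $\operatorname{dist}(\kappa,p)<\eps\circ p$.}
In the chart, let $\delta:\EE\to[0,1/2]$ be 1-Lipschitz and positive exactly on $O$. It may be taken below any given positive continuous function on $O$. Let $\omega$ be $1$ on $[0,1/2]$, $0$ on $[1,\infty)$ and affine in between, and put $\pi_rx=(\omega(2^ir)x_i)_i$. This is 2-Lipschitz in $r$ and 1-Lipschitz in $x$. By the contraction principle, $r=\delta(\pi_rx)/4$ has a unique solution $r(x)\ge0$. It is continuous, at most $\delta(x)/2$, and positive exactly on $O$. By uniqueness, $r(x')=r(x)$ if $x'$ agrees with $x$ in all coordinates with $2^ir(x)<1$.

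By \eqref{eq:T}, $\kappa(x,y)=T_{r(x)}(x,y)$ is thus a homeomorphism $O\times\EE\to O$, with inverse $x'\mapsto T_{r(x')}^{-1}(x')$. It changes only coordinates with $2^{-i}\le r(x)$. For small $\delta$ it therefore preserves types and moves $x$ by less than $\eps(x)$ and $\operatorname{dist}(x,N\setminus O)/2$. The last bound shows that its extension by the identity is a homeomorphism.

\smallskip
Now take a locally finite cover of $N$ by open subsets $U_1,U_2,\dots$ of charts. Let $W_j=\bigcup_{i\ge j}U_i$ and $O_1=N$. Given an open $O_j$ with closure in $W_j$, write $O_j=O\cup O'$, where $O=O_j\cap U_j$ and $O'$ is open with closure in $W_{j+1}$. By (a) and (b),
\[ N[O_j]\cong N[O]\times_NN[O']\cong N[O_{j+1}],\qquad O_{j+1}=\kappa(p^{-1}O'). \]
Choose $\eps<2^{-j}$ so small that the closure of $O_{j+1}$ lies in $W_{j+1}$. This homeomorphism preserves types and is the identity over $N\setminus U_j$.

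The projections of the successive images of a point of $N[O_1]=N\times\EE$ converge, by completeness. A neighborhood of the limit misses $W_j$ for large $j$. So the compositions are eventually stationary near each point, and their limit is an injective local homeomorphism $N\times\EE\to N$. It is onto, since each point of $N$ lies outside some $W_j$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:top}.}
Apply Lemma \ref{lemma:absorb} to $\Phi$ and to the identity of $Y$. With Lemma \ref{lemma:stable}, this gives $N\cong N\times\EE\cong Y\times\EE\cong Y$, preserving types. \qed

\section{Filling the spheres}\label{sec:disks}

Every approximation below must be brought back to the exact type. This is done with the following lemma.

\begin{lemma}\label{lemma:correct}
Let $D$ be a compact metric space. Let $K(s,z)$, for $s\in D$ and $z$ in a ball about $0\in\RR^d$, be compact symmetric operators, with $K$ and $\partial_zK$ norm continuous. Suppose that $I-K(s,0)$ always has type $(k,m)$, and that $\partial_zK(s,0)$ maps $\RR^d$ onto the quadratic forms on its kernel.

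If $K'$ is another such family of operators, uniformly close enough to $K$ together with its $z$-derivative, there is an arbitrarily small continuous $z(s)$ such that the same type and surjectivity conditions hold for $K'$ at $(s,z(s))$. Moreover $z(s)=0$ wherever $K'(s,0)=K(s,0)$.
\end{lemma}

\begin{proof}
The kernels $E_s$ of $I-K(s,0)$ form a vector bundle. Let $\mathrm S(s,z)$ and $\mathrm S'(s,z)$ be the Schur complements of $I-K$ and $I-K'$ on $E_s$. The type of $I-K'$ is $(k,m)$ exactly when $\mathrm S'=0$. The surjection $\partial_z\mathrm S(s,0)$ has a right inverse $\mathrm R_s$, continuous in $s$. For $K'$ close to $K$, the map $z\mapsto z-\mathrm R_s\mathrm S'(s,z)$ is a uniform contraction of a given small ball in the image of $\mathrm R_s$. Take its fixed point. Surjectivity is an open condition.
\end{proof}

We shall always let $z$ act through $W_z=\sum z_iW_i$, with $W_i\in C_c^\infty(\Omega)$. The derivative on the kernel will have the form $\pm\int W_z\,\rho_s v_iv_j$ for some weight $\rho_s$. If the functions $\rho_sv_iv_j$ are independent for every $s$, then by compactness finitely many $W_i$ give surjectivity.

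Fix $\beta$ satisfying \eqref{eq:beta}. Let $\mathcal N$ be the space of operators $-\Delta+V-J$, where $V\in C(\bar\Omega)$, $V<\beta$, and $J$ has a continuous symmetric nonnegative kernel on $\bar\Omega^2$. Their ground states are simple and positive: if $v$ is a ground state, so is $|v|$, which is positive by the strong maximum principle. So frames are defined. An operator is \emph{good} if it has the fixed type $(k,m)$ and the products $v_iv_j$, $i\le j$, of a basis of its kernel are independent.

Let $\mathcal Q_N\subset(\RR^m)^N$ be the set of $N$-tuples of vectors on which some nonzero quadratic form vanishes. It is closed and semialgebraic, of dimension at most $N(m-1)+m(m+1)/2-1$. Its codimension therefore tends to infinity with $N$.

\begin{prop}\label{prop:linear}
If $Y_{k,m}\neq\emptyset$, the frame bundle over the good operators $-\Delta+V$, $V<\beta$, is nonempty and weakly contractible.
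\end{prop}

\begin{proof}
The set of $V<\beta$ with $\lambda_1>0$ is nonempty and convex. The set with $\lambda_1=0$ is a retract of the convex set $\{\lambda_1\ge0\}$, by $V\mapsto V-\lambda_1$. This settles $k=0$.

Let $k\ge1$, let $D$ be the closed ball of dimension $j\ge0$, and let $H_s=-\Delta+V_s$, $s\in\partial D$, be a framed family of good operators. We must extend it to $D$; the case $j=0$ gives nonemptiness. Choose a constant $M>-\lambda_\Omega$ with $V_s<M<\beta$, and let $A=-\Delta+M$, $G=A^{-1}$.

For good $H\in\mathcal N$ and $0\le r\le1$, consider the problem $Hw=\lambda(1-r+rA)w$. It has $k$ negative eigenvalues. The lowest is simple, because $H-\lambda(1-r+rA)$ is a positive multiple of an operator $-\Delta+V'-J'$ with nonnegative kernel $J'$. The eigenspaces of the other $k-1$ depend continuously on $(H,r)$. To see this, represent the form $1-r+rA$ as a bounded operator for the inner product $H+c(1-r+rA)$ on $H^1_0$, with $c$ large. By homotopy invariance of bundles, the frame bundles for $r=0$ and $r=1$ are isomorphic over the good operators. In this proof we use $r=1$. Frames are thus $A$-orthonormal.

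\step1 \emph{We fill the sphere of frames.}
Let $w_0$ be the positive normalized lowest eigenfunction of $H_sw=\lambda Aw$. Let $w_1,\dots,w_{k-1}$ and $w_k,\dots,w_{k+m-1}$ be the two parts of the frame, and put $\psi_i=Aw_i$. These $w_i$ span an invariant space of $G(M-V_s)$, on which this operator is invertible. Let $d$ be the distance to $\partial\Omega$. By elliptic regularity, $\psi_i/d\in C(\bar\Omega)$, continuously in $s$. By Hopf's lemma, $\psi_0/d>0$ on $\bar\Omega$.

Let $\mathcal F$ be the Banach manifold of all $A$-orthonormal $(k+m)$-tuples $w$ in $H^1_0$ with $Aw_i/d\in C(\bar\Omega)$ and $Aw_0/d>0$ on $\bar\Omega$. The vector $w_0$ ranges over the unit vectors of a convex cone. A reflection taking $w_0$ to a fixed vector identifies the possible remaining vectors with the Stiefel manifold of an infinite dimensional space. So $\mathcal F$ is weakly contractible, and our tuples $w(s)$ extend to $D$.

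We may arrange that the last $m$ functions have independent products for all $s\in D$. Take a dense sequence of distinct points $x_l\in\Omega$ and evaluate these functions at $x_1,\dots,x_N$. This defines a submersion $\mathcal F\to(\RR^m)^N$, since the point evaluations and the functionals $\la\psi_i,\cdot\ra$ are independent on $C_c^\infty(\Omega)$. For large $N$, the preimage of $\mathcal Q_N$ has codimension greater than $j$ and, by compactness, misses $w(\partial D)$. By general position, we can choose the extension to miss it too.

\step2 \emph{We fill the sphere of operators in $\mathcal N$.}
Choose $c$ with $|\psi_i|\le c\psi_0$ for all $i$ and all $s\in D$. Put $L=2(k+m)c^2+3$ and
\[ J_s=L\,\psi_0\otimes\psi_0+2\sum_{0<i<k}\psi_i\otimes\psi_i+\sum_{i\ge k}\psi_i\otimes\psi_i . \]
Since
\[ c^2\psi_0\otimes\psi_0+\psi_i\otimes\psi_i=\tfrac12\sum_\pm(c\psi_0\pm\psi_i)\otimes(c\psi_0\pm\psi_i), \]
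$J_s$ is a finite sum of terms $\xi\otimes\xi$ with $\xi\ge0$. The operator $GJ_s$ has eigenvalue $L$ on $w_0$, $2$ on $w_1,\dots,w_{k-1}$, $1$ on the last $m$ vectors, and $0$ on the orthogonal complement. So $A-J_s$ is good, with frame given by $w(s)$.

For $s\in\partial D$, the operator $G(M-V_s)$ preserves the same four subspaces. Its eigenvalues on them are ordered in the same way and lie in the same position relative to $1$. Hence the segment from $H_s$ to $A-J_s$ consists of good operators with a constant frame. Attaching these segments and an outer stationary collar, we obtain a framed disk in $\mathcal N$.

Using a fine partition of unity on this disk, approximate its integral part by a sum with fixed functions. Correct the potential by Lemma \ref{lemma:correct}. We get a disk of good operators
\begin{equation}\label{eq:disk}
H_s=-\Delta+V_s-\sum_lt_l(s)\,\xi_l\otimes\xi_l,\qquad s\in D,
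\end{equation}
with the given boundary values. The sum is finite, the $\xi_l\ge0$ are continuous and independent of $s$, and the $t_l\ge0$ vanish near $\partial D$. Frames carry over by projection and orthonormalization.

\step3 \emph{We remove the terms of \eqref{eq:disk} one at a time.}
Splitting each into equal parts, assume $t_l\la G\xi_l,\xi_l\ra<1$. This persists when $\xi_l$ is multiplied by a function with values in $[0,1]$.

We need one observation. Let $A'$ be a positive operator with compact inverse, let $Q$ be bounded and symmetric, and put $R=\chi A'^{-1}\chi$. Then
\begin{equation}\label{eq:BS}
A'-\chi Q\chi\quad\text{and}\quad I-R^{1/2}QR^{1/2}\quad\text{have the same type.}
\end{equation}
Indeed, if $A'^{-1/2}\chi=UR^{1/2}$ is the polar decomposition, the first is congruent to $I-UR^{1/2}QR^{1/2}U^*$. Corresponding elements $v$ and $\zeta$ of the kernels satisfy $\chi v=R^{1/2}\zeta$.

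Let $t(s)\psi\otimes\psi$ be the term to be removed. For $p=(s,r)\in D\times[-1,1]$, put $\sigma=\max(r,0)\,t(s)$ and define the bounded operator $Q_p$ by
\[ H_s=(A-\sigma\,\psi\otimes\psi)-Q_p . \]
The operator in parentheses is positive, with inverse
\[ R_p=G+\tau\,G\psi\otimes G\psi,\qquad\tau=\frac\sigma{1-\sigma\la G\psi,\psi\ra}. \]
By \eqref{eq:BS} with $\chi=1$, the family $K(p,z)=R_p^{1/2}(Q_p+W_z)R_p^{1/2}$ satisfies the hypotheses of Lemma \ref{lemma:correct} for suitable $W_i$.

Take a continuous $\theta(p)\in[0,1]$, equal to $0$ if $s\in\partial D$ or $r=-1$, and equal to $1$ if $r\ge0$ and $s$ is in the support of some $t_l$. With $\chi$ and $P_\tau$ from Theorem \ref{theo:wire}, set
\[ \chi_p=1-\theta+\theta\chi,\qquad R'_p=\chi_p(A+P_\tau)^{-1}\chi_p, \]
\[ H'_{p,z}=A+P_\tau-\chi_p(Q_p+W_z)\chi_p . \]
Where $\tau>0$ we have $\chi_p=\chi$. Where $\tau=0$ we have $R'_p=\chi_pG\chi_p$. So $R'_p\to R_p$ in norm as $\delta\to0$, uniformly in $p$, and the same holds for the square roots.

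Apply Lemma \ref{lemma:correct} to $K'=R_p'^{1/2}(Q_p+W_z)R_p'^{1/2}$. By \eqref{eq:BS}, $H'_{p,z(p)}$ has type $(k,m)$. For its kernel the functions $\chi_p^2v_iv_j$ are independent, hence so are the $v_iv_j$. Its potential is
\[ P_\tau+(1-\chi_p^2)M+\chi_p^2(V_s-W_z). \]
This is less than $\beta$ for small $z$, because $P_\tau\le0$ when $\beta$ is finite. Where $\theta=0$, we have $z=0$ and $H'=H_s$.

As $r$ goes from $-1$ to $1$ we thus obtain a homotopy of good operators in $\mathcal N$, relative to $\partial D$, along which the frames lift. It ends at a disk of the form \eqref{eq:disk} with one term fewer, the other $\xi_l$ being replaced by $\chi\xi_l$. Induction completes the proof.
\end{proof}

\noindent{\bf Proof of Corollary \ref{coro:gap}.}
Adding constants shows that the set $\{\lambda_k<\lambda_{k+1}\}$ is homotopy equivalent to the set of potentials of type $(k,0)$. Apply Proposition \ref{prop:linear} with $\beta=\infty$. For densities use scaling, $V=-\rho$ and $\beta=0$. \qed

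\medskip
\noindent{\bf Proof of Proposition \ref{prop:frames}.}
Let $u_s\in\Sigma_{k,m}$, $s\in\partial D$, be a framed sphere. We return to $L^2$ frames.

\step1 We extend $u_s$ to $D$, and construct continuous families $a(s)\in[0,1]$ and $U_s\in C(\bar\Omega)$, $U_s<\beta$, such that $a=1$ exactly on $\partial D$ and
\[ V_s=af'(u_s)+(1-a)U_s \]
is a framed disk of good potentials extending the given sphere.

Fix a constant $M<\beta$. On a first collar, let $a$ decrease from $1$ to $1-\delta$, with $U=M$. For small $\delta$, Lemma \ref{lemma:correct} corrects $u_s$ to $u_s+W_z$ so that $V$ stays good. At the end of this collar $V<\beta$. On a second collar keep $u$ and $V$ fixed and let $a$ decrease to $0$, with
\[ U=\frac{(1-\delta-a)f'(u)+\delta M}{1-a}<\beta . \]
On the remaining disk put $a=0$, take $U=V$ from Proposition \ref{prop:linear}, and extend $u$ arbitrarily.

\step2 We replace the average by oscillations. Since $\inf f'=-\infty$, there are $c_0,c_1\in\RR$ with $f'(c_0)<U_s<f'(c_1)$ for all $s$ and $f''(c_0)\ne0$. Write $U_s=(1-p)f'(c_0)+pf'(c_1)$, where $0<p(s,x)<1$, and define probability measures on $\RR$ by
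\[ \nu_{s,x}=a\,\delta_{u_s(x)}+(1-a)\big((1-p)\delta_{c_0}+p\,\delta_{c_1}\big). \]
Let $\eta(a,\cdot)$ be the indicator function of $[0,a]+\mathbb Z$, mollified at scale $\eps$. It is smooth in both variables, and $\eta(1,\cdot)=1$. Let $\zeta_\eps\in C_c^\infty(\Omega)$ be cutoffs increasing to $1$. Let $p_\eps$, continuous from $D$ to $C^\infty(\bar\Omega)$, converge uniformly to $p$. With $\eta_1=\eta(a,x_1/\eps)$ and $\eta_2=\eta(p_\eps,x_2/\eps)$, put
\[ u^\eps_s=\eta_1u_s+(1-\eta_1)\,\zeta_\eps\,\big(c_0+(c_1-c_0)\eta_2\big). \]
This is a continuous map $D\to X$, uniformly bounded in the sup norm, and equal to $u_s$ on $\partial D$.

On each cube of the $\eps$-grid where $\zeta_\eps=1$, the function $u_s^\eps$ equals $u_s$, $c_0$ and $c_1$ on fractions $a$, $(1-a)(1-p)$ and $(1-a)p$ of the volume, up to a uniformly small error. Hence
\[ f'\big(u_s^\eps+f''(u_s^\eps)W_z\big)\;\rightharpoonup\;V_{s,z}=\int f'\big(c+f''(c)W_z\big)\,d\nu_{s,\cdot}(c) \]
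weakly-$*$ in $L^\infty$, uniformly in $s$ and bounded $z$, and likewise for the $z$-derivatives. By Rellich's theorem, the associated quadratic forms on $H^1_0$ converge in norm.

We have $V_{s,0}=V_s$, and the derivative of $V_{s,z}$ at $z=0$ is $\rho_sW_z$, with $\rho_s=\int(f'')^2\,d\nu_{s,\cdot}$. This weight is positive for $s\notin\partial D$, and equals $f''(u_s)^2$ on $\partial D$. In both cases the functions $\rho_sv_iv_j$ are independent. Lemma \ref{lemma:correct} now gives a disk
\[ u_s^\eps+f''(u_s^\eps)W_{z(s)}\in\Sigma_{k,m} \]
with the prescribed boundary. Its resolvents are norm close to those of $-\Delta+V_s$, so the frames carry over. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main}.}
Let $\phi_u$ be the positive normalized ground state of $H_u$, and fix a positive unit vector $\phi_*\in L^2$. Let $\HH=\phi_*^\perp$, and let $\iota_u$ be the reflection exchanging $\phi_u$ and $-\phi_*$. Define
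\[ \Phi(u)=\big(\lambda_1(H_u),\ \iota_u(I-e^{-H_u})\iota_u|_{\HH}\big)\in Y . \]
The $j$-th term of the Dyson series of $e^{\Delta-V}$ has kernel dominated by $\|V\|_\infty^j/j!$ times the heat kernel. So $e^{\Delta-V}$ is an analytic function of $V$ with Hilbert-Schmidt values, and $\Phi$ is smooth. It preserves types. Its derivative in the direction $w$, restricted to the kernel, is the form $\int f''(u)\,w\,v_iv_j$. Thus $\Phi$ is transversal to the strata exactly on $X\setminus B$, and this set is open.

The strata $Y_{0,0}$ and $Y_{0,1}$ are convex. For $k\ge1$, the bundle of orthonormal bases of the negative and null spaces of $S$ over $Y_{k,m}$ is contractible. Indeed, deforming $(t,S)$ linearly to $(-1,I-2\pi_--\pi_0)$ retracts it onto a Stiefel manifold of $\HH$. So $Y_{k,m}$ is a classifying space for $O(k-1)\times O(m)$.

The reflections $\iota_u$ define a map of principal bundles covering $\Phi:\Sigma_{k,m}\to Y_{k,m}$. By Proposition \ref{prop:frames} and the exact homotopy sequences, each of these restrictions of $\Phi$ is a weak equivalence. Apply Theorem \ref{theo:top} to $N=X\setminus B$. \qed

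\section{The exceptional set}

It remains to show that little was discarded. We use unique continuation \cite{Aro}: a nonzero solution of $\Delta v=Vv$ in $\Omega$, with $V$ bounded, vanishes on no open set, and for smooth $V$ it vanishes nowhere to infinite order.

\begin{prop}\label{prop:B}
Suppose that $f''$ vanishes on no interval. Then every nonzero $u\in B$ has nullity at least $4$, and every continuous map from a finite dimensional cube to $X$ is a uniform limit of maps into $X\setminus B$.
\end{prop}

\begin{proof}
If $u\ne0$, the open set $\omega=\{f''(u)\ne0\}$ is nonempty. A quadratic relation of rank at most $3$ on $\omega$, among independent elements of $\ker H_u$, reduces to $v_1=0$, to $v_1v_2=0$ or to $v_1v_2=v_3^2$. The first two contradict unique continuation. In the third case, on a ball where $v_1\neq0$, both $w=v_3/v_1$ and $w^2$ solve $\operatorname{div}(v_1^2\nabla\,\cdot)=0$. Hence $w$ is constant there, again a contradiction.

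For the second claim, we may assume that the map from the $j$-cube is smooth, misses $0$, and takes values in a finite dimensional space $X_0$ of smooth functions. Let $u$ be a critical point in its image, and let $v_1,\dots,v_m$ be a basis of $\ker H_u$. For $u'$ near $u$, let $v_i(u')\in v_i+(\ker H_u)^\perp$ be determined by $H_{u'}v_i(u')\in\ker H_u$. These functions depend smoothly on $u'$, and their span contains $\ker H_{u'}$. Pick distinct $x_1,\dots,x_N\in\omega$, with $N$ so large that $\mathcal Q_N$ has codimension greater than $j$. Near $u$, the map $e(u')=(v_i(u')(x_l))_{i,l}$ takes $B$ into $\mathcal Q_N$.

We claim that $De(u)$ is onto, already on $C_c^\infty(\omega)$. Let $g(x,y)$ be the kernel of the inverse of $H_u$ on $(\ker H_u)^\perp$. It is smooth off the diagonal and asymptotic to $c_n|x-y|^{2-n}$ near it. We have
\[ De(u)w=\Big(-\int g(x_l,y)\,v_i(y)\,f''(u(y))\,w(y)\,dy\Big)_{i,l}. \]
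If the claim fails, then $\sum_lg(x_l,\cdot)h_l=0$ almost everywhere on $\omega$, for some $h_l\in\ker H_u$, not all zero. Take $h_l\ne0$. Then $g(x_l,\cdot)h_l$ extends smoothly across $x_l$. The lowest Taylor term of $h_l$ at $x_l$ is a nonzero harmonic polynomial $q$, so $|y|^{2-n}q(y)$ must be a polynomial. Squaring, we see that the irreducible polynomial $|y|^2$ divides $q$. This is impossible for a nonzero harmonic polynomial.

By compactness, finitely many such maps $e$ cover the critical points in the image. Enlarge $X_0$ so that their restrictions to $X_0$ are submersions. Near the image, $B\cap X_0$ then lies in finitely many submanifolds of codimension greater than $j$. By Sard's theorem, almost every small translate of the map misses them.
\end{proof}

\end{document}
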